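\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal{T}}
\newcommand{\xx}{\langle x\rangle}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{COLLAPSE AND BLACK-HOLE MASS\\ IN DILATON GRAVITY\\
WITH NON-MINIMALLY COUPLED MATTER}

\vspace*{1cm}
{ABSTRACT}
\end{center}

\noindent
We study classical collapse in the CGHS model when the massless scalar field
is coupled to the dilaton, keeping the full back-reaction. We prove that every
non-zero, initially untrapped smooth pulse of finite duration sent into the
linear dilaton vacuum forms a black hole. Its singularity is spacelike and its
exterior settles to the static solution. We then obtain the exact weak-pulse
limit of the final mass, and of the mass at intermediate times. Unlike the
minimally coupled case, a finite fraction of the energy escapes. The fraction
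captured is the average, over the spectrum of the pulse, of the transmission
coefficient of the black hole that the pulse itself creates.

\bigskip\bigskip
\noindent
{\bf 1 INTRODUCTION}

Gravity in two dimensions offers a setting in which the formation of a black
hole can be followed from beginning to end. The standard example is the model
of Callan, Giddings, Harvey and Strominger (CGHS) [1]. Its matter is a free
field, so the classical equations can be integrated. Any incoming pulse turns
the linear dilaton vacuum into the black hole of [2], with a mass equal to the
whole energy of the pulse. Hayward [3] used the explicit solution to establish
cosmic censorship.

A scalar that descends from higher dimensions also couples to the dilaton.
Alves [4] considered collapse with this coupling, and proposed black-hole
solutions for one and for two shock waves. The covariant form of the model is
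also the infinite-dimensional limit of spherical Einstein gravity with a
massless scalar [5]. In it the matter scatters off the geometry, and the
method of [1] is lost.

The results known to us bypass this scattering or treat it linearly. There are
integrable static sectors, and integrable models with other potentials [6]
(see [7] for a review). Waves on a fixed black hole were solved by Dijkgraaf,
Verlinde and Verlinde [8]. For the related tachyon field, Russo [9] constructed
collapse solutions on the assumption that part of the energy is not reflected.
Weak-field collapse in anti-de Sitter space has been treated perturbatively
[10], in a regime where all the energy is captured at leading order.

Our purpose is to settle the collapse problem in the non-minimal model for a
pulse of general shape. We show that a black hole always forms, and we find
the global structure of the spacetime. For weak pulses we prove that
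\begin{equation}\label{intro}
\frac{\hbox{final mass}}{\hbox{initial energy}}\;\longrightarrow\;
\frac1E\int_{\lambda/2}^{\infty}
\left[1-\frac{\cosh^2(\pi\lambda/4\nu)}{\cosh^2(\pi\nu/\lambda)}\right]dE(\nu).
\end{equation}
Here $dE(\nu)$ is the energy spectrum of the pulse in advanced time, $E$ is
its total, and $\lambda$ is the constant in the action. The bracket is the
linear transmission coefficient that follows from [8]. What is new is that it
governs the non-linear problem, which starts with no black hole to scatter from.

The model is set up in section 2. Pulses of general amplitude are treated in
section 3, and (\ref{intro}) is proved in section 4. The last section compares
the results with those of the minimal model.

\bigskip\bigskip
\noindent
{\bf 2 THE NON-MINIMAL MODEL AND ITS INITIAL DATA}

The action is
\begin{equation}\label{action}
S=\frac1{2\pi}\int d^2\sigma\sqrt{-g}\,e^{-2\phi}
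\Bigl\{R+4(\nabla\phi)^2+4\lambda^2-\frac12(\nabla f)^2\Bigr\}.
\end{equation}
We choose units with $2\lambda=1$ and put $x=-2\phi$, $r=e^x$, $F=f/\sqrt2$.
Let $ds^2=-\Omega^2du\,dv$, and let $D$ be the $v$ derivative at fixed $u$.
The equations of motion are
\begin{equation}\label{eom}
\begin{gathered}
Dx_u+x_uDx=-\tfrac14\Omega^2,\qquad D(\ln\Omega^2+x)_u=-F_uDF,\\
2DF_u+x_uDF+F_uDx=0,
\end{gathered}
\end{equation}
with the constraints
\begin{equation}\label{con}
(\Omega^{-2}x_u)_u=-\Omega^{-2}F_u^2,\qquad
D(\Omega^{-2}Dx)=-\Omega^{-2}(DF)^2 .
\end{equation}

In [4] the matter term is written with a rescaled field, and the dilaton
equation is used without its $(\nabla f)^2$ term. We keep the full
Euler--Lagrange equations of (\ref{action}). The scalar equation is the same
in both treatments. A profile $F(v)$ solves it only where $x_uDF=0$, so the
purely ingoing shock assumed in [4] cannot serve as our starting point.

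Define
\begin{equation}
N=-\frac{\Omega^2}{2x_u},\qquad c=2Dx,\qquad
\mu=1-(\nabla x)^2=1-\frac cN,\qquad m=r\mu .
\end{equation}
In the coordinates $(v,x)$ we have
\begin{equation}
ds^2=-Nc\,dv^2+2N\,dv\,dx,\qquad D=\partial_v+\tfrac12c\,\partial_x .
\end{equation}
The symbol $\partial_v$ and the subscript $v$ will always refer to fixed $x$.
The static black hole is $N=1$, $c=1-m/r$ with $m$ constant, and $m=0$ is the
linear dilaton vacuum. We call $m$ the mass; in the normalization of [1] the
mass is $\lambda m$.

With $p=F_x$ and $q=DF$, eqs.\ (\ref{eom}) and (\ref{con}) give
\begin{gather}
N_x=Np^2,\qquad c_x=N-c=N\mu,\qquad Dr_u=\tfrac12Nr_u,\label{metric}\\
2q_x=-q-\tfrac12cp,\qquad 2Dp=-q-(N-\tfrac12c)p,\label{pq}\\
m_x=r(1-\mu)p^2,\qquad Dm=\frac{2rq^2}N,\qquad
D\mu=\frac{2q^2}N-\frac{c\mu}2 ,\label{mass}
\end{gather}
as well as $R-\frac12(\nabla f)^2=\mu$. The scalar equation can also be written as
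\begin{equation}\label{wave}
\partial_v(rF_x)+\partial_x\bigl[r(F_v+cF_x)\bigr]=0 .
\end{equation}

We solve these equations for $u,v\ge0$. The ingoing ray $v=0$ carries the
vacuum, and the pulse enters through the outgoing ray $u=0$:
\begin{equation}\label{data}
\begin{aligned}
v=0:&\quad x=L-u/2,\quad \Omega=1,\quad F=0,\quad m=0;\\
u=0:&\quad N=1,\quad F=e^{-L/2-v/4}\,\psi(v).
\end{aligned}
\end{equation}
The condition $N=1$ fixes the coordinate $v$. The profile $\psi$ is any
non-zero smooth real function on the line with support in an interval
$[0,v_0]$. We put the origin at the front of the pulse, so that $0$ belongs to
the support.

On $u=0$ we write $x=X(v)$, and we assume that $\mu<1$ there, which means that
the initial ray is untrapped. By (\ref{mass}) it is enough that
$2\int q^2dv<1$ on this ray. For $v\ge v_0$ the mass on it is a constant
$m_0$, the initial energy, and $X\to\infty$.

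The shift $x\to x-L$ is a symmetry that multiplies all masses by $e^{-L}$.
The limit $L\to\infty$ at fixed $\psi$ therefore has two readings. It describes
a pulse of small amplitude $e^{-L/2}$ released at a fixed place, or a pulse of
fixed energy released far away. In this limit $X=L+v/2+O(e^{-L})$ on
$[0,v_0]$, and
\begin{equation}\label{E}
m_0\to E=2\int\bigl(\psi'-\tfrac14\psi\bigr)^2dv=\int_0^\infty dE(\nu),
\qquad dE=8\pi\bigl(\nu^2+\tfrac1{16}\bigr)|\hat\psi|^2d\nu ,
\end{equation}
where $\hat\psi(\nu)=\frac1{2\pi}\int\psi\,e^{i\nu v}dv$.

\bigskip\bigskip
\noindent
{\bf 3 BLACK-HOLE SOLUTIONS FROM A GENERAL PULSE}

Here $L$ need not be large. We prove that for all the data just described
there is a $u_H$, with $0<u_H<\infty$, such that the following hold.

\begin{itemize}
\item[(i)] The solution is smooth on $0\le u\le u_H$, $v\ge0$. The rays $u<u_H$
reach $r=\infty$, and future null infinity is complete.
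\item[(ii)] Every ray $u>u_H$ ends at finite $v$ on a spacelike curve $r=0$,
where $R-\frac12(\nabla f)^2\to\infty$. There is no Cauchy horizon.
\item[(iii)] On the event horizon $u=u_H$, both $r$ and $m$ increase to the same
limit $m_f\in(0,m_0]$. As $v\to\infty$, the quantities $N-1$, $c-(1-m_f/r)$
and $F$ tend to zero uniformly on $0\le u\le u_H$.
\end{itemize}

The causal arguments are modelled on those for spherical collapse in four
dimensions [11]. The integral estimates are of the Morawetz and red-shift
type [12].

\medskip\noindent{\it The singular boundary.}
Eqs.\ (\ref{eom}) form a semilinear wave system that preserves (\ref{con}).
The local theory of the characteristic problem [13] gives a unique maximal
smooth development. The first constraint gives $x_u<0$ and $0<N\le1$, and
(\ref{mass}) gives $m\ge0$. Call a point trapped if $Dr<0$, that is, if
$\mu>1$. By $Dr_u<0$ and the second constraint, the future of a trapped point
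is trapped.

On a bounded part of the development, the last equation of (\ref{metric})
bounds $Dr$ and keeps $-r_u$ between two positive constants. Suppose that $r$
is also bounded away from zero. The equation for $F$ is then linear with
bounded coefficients, and Gronwall's inequality bounds $F_u$ and $DF$. The
equation for $\ln\Omega^2$ next bounds this function and its first derivatives.
Higher derivatives obey linear equations, so the solution can be continued.

It follows that $r\to0$ at any first boundary point $(u_1,v_1)$, meaning one
with no other boundary point in its causal past. The ray $u_1$ must then
contain a trapped point, and so does a slightly earlier ray. Using $Dr_u<0$ we
see that $Dr$, like $r_u$, lies between two negative constants near
$(u_1,v_1)$. No null segment of the boundary can issue from this point, since
$r$ would be negative next to it. Every boundary point at finite $(u,v)$ is
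thus a first one, and the boundary is a spacelike, locally Lipschitz curve
$r=0$. On approaching it, $\mu=1-2Dr/(Nr)\to\infty$.

\medskip\noindent{\it A horizon always forms.}
Let $u_H\in[0,\infty]$ be the infimum of the $u$ whose ray contains a trapped
point. In the exterior $u\le u_H$ there are no trapped points, and hence no
boundary points. There
\begin{equation}\label{ext}
0\le\mu\le1,\qquad m\le m_0,\qquad 0\le c\le N\le1,\qquad r(1-c)\le m_0 .
\end{equation}
The last bound holds because $\partial_x[r(1-c)]=r(1-N)\ge0$.

Take a finite $U\le u_H$ and $0<\delta\le1$, and consider the rectangle
$[0,U]\times[0,\delta]$. Since $c\mu\le\frac14$, eq.\ (\ref{mass}) gives
$2\int_0^\delta q^2dv\le\frac98$ on the ray $U$. On this side of the rectangle
we therefore have $|F|\le1$ and $x\le L-U/2+\frac12$.

The field $\Psi=\sqrt r\,F$ satisfies $D\Psi_u=V\Psi$ with
$V=\frac18(2N-c)x_u$. From $D\ln|x_u|=\frac12N\mu\le\frac12$ we get
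$|V|\le\frac14$. We now solve backwards in $u$:
\begin{equation}
\Psi(u,v)=\Psi(U,v)-\int_u^U\!\!\int_0^vV\Psi\,dv'du' .
\end{equation}
On iteration, $\sup|\Psi|$ exceeds its value on the ray $U$ by at most the
factor $\sum_n(U\delta/4)^n/n!^2\le e^{\sqrt{U\delta}}$. Hence
\begin{equation}\label{uc}
L-\frac U2\;\ge\;2\ln\max_{0\le v\le\delta}|\Psi(0,v)|-\frac12-2\sqrt{U\delta}.
\end{equation}
The maximum is positive because $0$ is in the support of $\psi$. So $U$ cannot
be arbitrarily large, and $u_H<\infty$.

Write $x=h(v)$ on the ray $u_H$, and mark values there by a subscript $h$.
Both $r_h$ and $m_h$ are non-decreasing, and $r_h\le m_0$. To see the last
point, suppose $r_h(v_1)>m_0$. Then $Dx>0$ on this ray at $v_1$, and by
(\ref{con}) also before $v_1$. Slightly later rays then reach $r>m_0$
untrapped. They stay untrapped, since $\mu\le m_0/r$ for as long as they do.
This contradicts the definition of $u_H$. As $X\to\infty$, we also obtain $u_H>0$.

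It is convenient to measure depth by
\begin{equation}
\ell(x)=1+\max\{0,\ln(2m_0/r)\}.
\end{equation}
When $L\to\infty$, the maximum in (\ref{uc}) tends to
$\max_{[0,\delta]}|\psi|>0$. Taking $\delta=1$ gives $u_H=O(L)$. Since
$h(0)=L-u_H/2$ and $\delta$ can be taken as small as we like,
\begin{equation}\label{front}
\ell(h(0))=o(\sqrt L)\qquad(L\to\infty).
\end{equation}

\medskip\noindent{\it A monotonicity formula.}
Put $w=2q/N$. From (\ref{metric}) and (\ref{pq}),
\begin{align*}
\partial_vp^2+\partial_x(\tfrac12cp^2)&=-\tfrac12N(pw+p^2),\\
\partial_x(\tfrac12Nw^2)&=-\tfrac12N\bigl[w^2+(1-\mu)pw+p^2w^2\bigr].
\end{align*}
The sum of these is
\begin{equation}\label{JK}
\partial_vp^2+\partial_xJ=-K,
\end{equation}
where
\begin{equation}
J=\frac N2\bigl[(1-\mu)p^2+w^2\bigr],\quad
K=\frac N2\Bigl[\bigl(1-\frac\mu2\bigr)(p+w)^2+\frac\mu2(p^2+w^2)+p^2w^2\Bigr].
\end{equation}
Thus $K\ge\frac14N\mu p^2$ wherever $\mu\le2$, whatever the size of the field.
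Let $I=-\ln N=\int_x^Xp^2dx'$. Integrating (\ref{JK}) from an outgoing ray to
$X$, and using (\ref{mass}), we find
\begin{equation}\label{mono}
D(I-\mu)=\tfrac12c\mu-\int_x^XK\,dx'-2q^2\big|_X .
\end{equation}
Now $Dx-\frac12c\mu=\frac12N(1-\mu)^2$. Hence $Ne^{\mu}r$ is non-decreasing
along an outgoing ray for as long as $\mu\le2$ in its past.

Eq.\ (\ref{mono}) also limits the red-shift. In the exterior we claim that
\begin{equation}\label{N}
1/N\le66\,\ell(x).
\end{equation}
For the proof, continue the metric functions to $x>X$ with $N=1$ and $m_x=0$.
Put $n=c_x=N\mu$, so that $N_x=n_x+n$ and $\mu\ge n$. By (\ref{ext}),
$c\ge\frac12$ at $x+\ell$. At a point with $N\le1/(24\ell)$, the Schwarz
inequality on $[x,x+\ell]$ then gives
\begin{equation}
4\int_x^XK\ge\int_x^\infty n(n_x+n)
\ge\frac{(\frac12-N)^2}{\ell}-\frac{N^2}2\ge\frac1{5\ell}.
\end{equation}
The function $Z=e^{I-\mu}$ starts at $1$ on each outgoing ray. If it reached
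$24\ell$, we would have $N\le1/(24\ell)$ there. Since $Zc\mu\le\frac14$ and
$D\ell\ge-N/2$, eq.\ (\ref{mono}) would give
\[
D(Z-24\ell)\le\tfrac18-\tfrac{24}{20}+\tfrac12<0,
\]
which is impossible at a first crossing. So $Z<24\ell$, and (\ref{N}) follows.

\medskip\noindent{\it Decay of the matter field.}
Let $B(v)=\int_h^Xr^{1/4}p^2dx$. We show that, for every $v_1\ge0$,
\begin{equation}\label{decay}
B\le C,\qquad \int_{v_1}^\infty\bigl(B+q_h^2\bigr)dv\le C\ell_1,
\qquad \ell_1=\ell(h(v_1)).
\end{equation}
The constants $C$ do not depend on $v_1$, nor on $L$ when $L$ is large.

An integration by parts gives $B=r_h^{1/4}I_h+\frac14\int r^{1/4}I\,dx$. We
have $I\le\ln(66\ell)$ everywhere, and $I\le2m_0/r$ for $r\ge2m_0$ by
(\ref{ext}). This proves the first bound. Next, (\ref{mass}) gives
\[
\int_{v_1}^\infty\frac{2q_h^2}{N_h}\,dv\le1+\ln\frac{m_0}{r_h(v_1)}\le\ell_1 .
\]
Multiply (\ref{JK}) by a non-increasing weight $W(x)\in[0,1]$ and integrate
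over the exterior after $v_1$. The terms on $u=0$ and on the final slice have
a favourable sign, so
\begin{equation}\label{W}
\iint(WK-W'J)\,dx\,dv\le I_h(v_1)+\ell_1\le C\ell_1 .
\end{equation}
Taking $W=1$, and then letting $W$ tend to a step, we bound both $\iint K$ and
the integral $\int J\,dv$ at any fixed $x$ by $C\ell_1$. We also have
$Np^2\le2J+4K$, and $r^{1/4}\ell$ is bounded and integrable on any half-line
$x\le x_1$. With (\ref{N}), this bounds the part $x\le x_1$ of $\int B\,dv$.

For the remaining part, take $x_1$ large and consider the times $v\ge v_0$ at
which $X>x_1$. The earlier times are covered by $B\le C$. For $x\ge x_1$,
eqs.\ (\ref{mass}) and (\ref{ext}) give
\begin{equation}\label{far}
\mu,\ 1-c,\ 1-N\le\frac{m_0}r,\qquad \int_{x_1}^Xrp^2dx\le2m_0,\qquad
F^2\le\frac{2m_0}r .
\end{equation}
From (\ref{wave}),
\[
\partial_v(Fp)+\partial_x\bigl[F(q+\tfrac12cp)\bigr]=2pq-F(q+\tfrac12cp).
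\]
We combine this with (\ref{JK}) by setting
\begin{gather*}
P=r^{1/2}p^2+\beta Fp+\gamma F^2,\qquad
Q=r^{1/2}J+\beta F(q+\tfrac12cp)+\gamma F^2,\\
\beta=\tfrac12r^{1/2}+r^{1/4},\qquad \gamma=-\tfrac18r^{1/2}+2r^{1/4}.
\end{gather*}
Dropping the quartic term of $K$ and using (\ref{far}), we obtain
\begin{equation}\label{PQ}
\begin{aligned}
P_v+Q_x\le{}&-\tfrac14r^{1/2}\bigl(p+w+\tfrac12F\bigr)^2
+r^{1/4}\bigl[pw+\tfrac{13}8F(p+w)+\tfrac12F^2\bigr]\\
&+Cr^{-1/2}(p^2+w^2+F^2).
\end{aligned}
\end{equation}
On the plane $p+w+\frac12F=0$ the square bracket equals
$-(p+\frac14F)^2-\frac14F^2$, which is negative definite. For $x_1$ large
enough, the right side of (\ref{PQ}) is therefore at most $-r^{1/4}p^2/C$.

Integrate (\ref{PQ}) over $x_1\le x\le X$ and over time. The flux
$Q-\frac12cP$ vanishes at $X$, where $F=q=0$. The integrals of $P$ over slices
are bounded by (\ref{far}). At $x_1$ we have $\gamma<0$, hence $Q\le CJ$, and
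the integral of $J$ has already been bounded. This proves (\ref{decay}).

\medskip\noindent{\it The final state.}
By (\ref{N}), $N$ has a positive lower bound in the whole exterior. Then $-r_u$
grows exponentially in $v$, so $r\to\infty$ on every ray $u<u_H$. The affine
length of the ingoing rays between $u=0$ and the horizon, normalized at $u=0$,
is $\int_h^XN\,dx$. It diverges as $v\to\infty$, which is completeness of null
infinity in the sense used in [11]. This proves (i).

The derivative $h'=\frac12N_h(1-m_h/r_h)$ is integrable, so $r_h$ and $m_h$
have the same limit $m_f$, and $c_h\to0$. The monotonicity of $Ne^\mu r$ shows
that $I_h$ has a limit. This limit is zero, because $I_h\le r_h^{-1/4}B$ is
integrable. Hence $N\to1$ and $\int p^2dx\to0$, and with (\ref{far}) also
$F\to0$, uniformly. Finally,
\begin{equation}\label{Y}
r(1-c)=r_h(1-c_h)+Y,\qquad Y=\int_{r_h}^r(1-N)\,dr'\le rI_h ,
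\end{equation}
which completes (iii).

For (ii) it remains to exclude a ray $u_2>u_H$ that exists for all $v$.
Suppose there is one, and take $u_H<u_1<u_2$. Since $-r_u$ increases with $v$,
$r$ stays between two positive constants on the strip $u_H\le u\le u_1$. By
(\ref{mass}), $\mu$ increases in both future null directions at trapped points.
The past of a point with $\mu\le2$ therefore has $\mu\le2$. At such points of
the strip, the monotonicity of $Ne^\mu r$ gives a positive lower bound on $N$.

The ray $u_1$ is eventually trapped, so from some time on it has
$\mu\ge\mu_1$, for some $\mu_1\in(1,2]$. Each later ingoing ray meets the strip
at a point with $\mu=\mu_1$. There $Dr=-\frac12Nr(\mu_1-1)$ lies below a fixed
negative constant. Since $Dr_u<0$, the same holds on the ray $u_1$. Then $r$
becomes negative, a contradiction.

\bigskip\bigskip
\noindent
{\bf 4 THE BLACK-HOLE MASS FOR A WEAK PULSE}

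For $\nu>0$ put
\begin{equation}
\nu'=\frac1{16\nu},\qquad \omega=\nu+\nu',\qquad
\T(\nu)=\max\Bigl\{0,\;1-\frac{\cosh^22\pi\nu'}{\cosh^22\pi\nu}\Bigr\},
\end{equation}
so that $\T$ vanishes for $\nu\le\frac14$. We prove that for every profile
$\psi$ and every $s>0$
\begin{equation}\label{main}
\lim_{L\to\infty}m_f=\int_{1/4}^\infty\T\,dE,\qquad
\lim_{L\to\infty}m_h(sL)=\int_{\nu_s}^\infty\T\,dE,\qquad
\nu_s=\frac14\sqrt{1+\frac2s}.
\end{equation}
With (\ref{E}), and with $\lambda$ restored, the first formula is (\ref{intro}).

The method is to pair the exact solution with linear waves on static black
holes. This bounds from below both the absorbed and the escaping energy.
Conservation of mass then forces the bounds to be equalities. We use the real
scalar product
\begin{equation}
\langle\alpha_1,\alpha_2\rangle=8\pi\,{\rm Re}\int_0^\infty
\nu\omega\,\alpha_1\bar\alpha_2\,d\nu ,
\end{equation}
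for which $\|\hat\psi\|^2=E$, and we write $\xx=1+|x|$.

\medskip\noindent{\it Test waves.}
Fix $M\ge0$ and replace $c$ by $c_M=1-M/r$ in (\ref{wave}). A mode
$e^{-i\omega v}\chi(x)$ then obeys
\begin{equation}
(\partial_x+a)(\partial_x+b)\chi=\frac Mr\chi_{xx},\qquad
a=\tfrac12-2i\nu',\quad b=\tfrac12-2i\nu .
\end{equation}
For $M=0$ we take $\chi=r^{-a}$. This wave moves inwards if $\nu>\frac14$ and
outwards if $\nu<\frac14$. For $M>0$ and $\nu>\frac14$ we take, as in [8], the
solution that is regular at $r=M$:
\begin{equation}
\chi=M^{-a}\tau\;{}_2F_1(a,b;a+b;1-r/M),\qquad
\tau=\frac{\Gamma(b)^2}{\Gamma(a+b)\Gamma(b-a)} .
\end{equation}
It is smooth for all $r>0$. Near $r=0$ it has the form $\chi_1+\chi_2\ln r$,
with $\chi_1$ and $\chi_2$ analytic. At large $r$ the connection formula gives
\begin{equation}\label{asym}
\chi=r^{-a}\bigl(1+O(r^{-1})\bigr)+\varrho\,M^{b-a}r^{-b}\bigl(1+O(r^{-1})\bigr),
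\quad
\varrho=\frac{\Gamma(b)^2\Gamma(a-b)}{\Gamma(a)^2\Gamma(b-a)} .
\end{equation}
These expansions may be differentiated in $x$ and $\nu$. From
$|\Gamma(\frac12+it)|^2=\pi/\cosh\pi t$ and
$|\Gamma(1+it)|^2=\pi t/\sinh\pi t$ we get
\begin{equation}\label{RT}
|\varrho|^2=1-\T,\qquad |\tau|^2=\frac{\nu-\nu'}{\omega}\,\T .
\end{equation}
Neither quantity depends on $M$.

Let $\alpha$ be smooth, with compact support in $\nu>\frac14$. When $M=0$ we
also allow a compact support in $0<\nu<\frac14$. Form the packet
\begin{equation}
\Phi=2\,{\rm Re}\int\alpha(\nu)\,e^{-i(\omega v+2\nu'L)}\chi\,d\nu ,
\qquad D_M=\partial_v+\tfrac12c_M\partial_x .
\end{equation}
The phase $\omega v+2\nu'L$ has second derivative $(v+2L)/(8\nu^3)$, and it is
stationary when $v/L=s(\nu)=2/(16\nu^2-1)$. Choose a compact interval
$S\subset(0,\infty)$ whose interior contains $s({\rm supp}\,\alpha)$. We call
the set of times with $v/L\in S$ the window of the packet. For a packet with
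$\nu<\frac14$ the window is empty. Then, for $v\ge0$,
\begin{equation}\label{disp}
\sqrt{r+M}\,\bigl(|\Phi_x|+|\Phi_{vx}|\bigr)+\frac{r|D_M\Phi|}{\sqrt{r+M}}\le
\begin{cases}
C\xx L^{-1/2}&\hbox{always},\\
C\xx^4(L+v)^{-4}&\hbox{outside the window},
\end{cases}
\end{equation}
with $C$ depending on $\alpha$, $M$ and $S$. Indeed, by the expansions above,
the $k$th $\nu$ derivatives of the corresponding amplitudes are $O(\xx^k)$ on
the whole $x$ axis. The first line is van der Corput's lemma [14], which bounds
$\int e^{i\vartheta}g$ by $C(\min|\vartheta''|)^{-1/2}(\sup|g|+\int|g'|)$. The
second follows from four integrations by parts, since outside the window the
derivative of the phase has modulus at least $(L+v)/C$.

\medskip\noindent{\it An exact balance.}
Multiply (\ref{wave}) by $\Phi_v$, multiply the equation for $\Phi$ by $F_v$,
and add. The result is
\[
\partial_v(rc_Mp\Phi_x)
-\partial_x\bigl[r(2F_v\Phi_v+c_MF_v\Phi_x+cp\Phi_v)\bigr]
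=-r(c-c_M)p\Phi_{vx}.
\]
Integration over the exterior gives
\begin{equation}\label{bal}
\mathcal I=\mathcal H+\mathcal O+\mathcal E ,
\end{equation}
where the initial, horizon, outgoing and error terms are
\begin{align*}
\mathcal I&=\int_0^{v_0}2rqD_M\Phi\big|_X\,dv,&
\mathcal H&=\int_0^\infty2rqD_M\Phi\big|_h\,dv,\\
\mathcal O&=\lim_{v\to\infty}\int_h^Xrc_Mp\Phi_x\,dx,&
\mathcal E&=\iint r(c-c_M)p\Phi_{vx}\,dx\,dv .
\end{align*}
The estimates below show that $\mathcal H$ and $\mathcal E$ converge
absolutely, so the limit defining $\mathcal O$ exists.

On the initial ray $\sqrt r\,q\to\psi'-\frac14\psi$ as $L\to\infty$. The
$r^{-a}$ part of $\sqrt rD_M\Phi$ tends there to
$2\,{\rm Re}\int(-i\nu-\frac14)\alpha\,e^{-i\nu v}d\nu$. The $r^{-b}$ part
carries the phase $e^{2i(\nu-\nu')L}$ and tends to zero by the
Riemann--Lebesgue lemma. Therefore
\begin{equation}\label{In}
\mathcal I\to\langle\hat\psi,\alpha\rangle .
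\end{equation}

In $\mathcal O$, where $L$ is fixed, a bounded range of $x$ contributes
nothing, by (\ref{disp}). For $x\ge x_2$ with $x_2$ large, (\ref{mass}) gives
\[
\int_{x_2}^Xrp^2dx\le\frac{m_0-m_h}{1-m_0e^{-x_2}} .
\]
By (\ref{asym}), and up to a term $O(1/r)$ uniform in $v$, the function
$\sqrt r\,c_M\Phi_x$ is a sum of two Fourier integrals in $x$. The direct one
has wave number $2\nu'$, and the reflected one, absent if $M=0$, has wave
number $2\nu$. For $\nu>\frac14$, the phase of the direct wave has a $\nu$
derivative of size $x+v$ when $x\ge x_2$ and $v$ is large, so its $L^2$ norm
there tends to zero. In particular $\mathcal O=0$ if $M=0$ and $\nu>\frac14$.

Since $|a|^2=4\nu'\omega$ and $|b|^2=4\nu\omega$, Plancherel's theorem shows
that a direct wave with $\nu<\frac14$ has $L^2(dx)$ norm $\|\alpha\|$, and a
reflected wave has norm $\|\varrho\alpha\|$. Consider a finite family of
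packets with disjoint supports. Let one of them have $\nu<\frac14$ and $M=0$,
let the others have $\nu>\frac14$ and masses $M_j>0$, and put
$\alpha=\sum\alpha_j$. The reflected waves are mutually orthogonal. Their
product with the low-frequency direct wave does not depend on $v$ and contains
the phase $e^{2i(\nu-\nu')L}$, so it vanishes as $L\to\infty$. Letting
$x_2\to\infty$ before $L\to\infty$, we conclude that
\begin{equation}\label{Out}
\Bigl|\sum_j\mathcal O_j\Bigr|\le\sqrt{m_0-m_f}\;
\bigl\|\sqrt{1-\T}\,\alpha\bigr\|+o(1).
\end{equation}

\medskip\noindent{\it The errors.}
Times outside the window contribute $o(1)$ to $\mathcal E$ and $\mathcal H$.
For $\mathcal E$ we use
\[
\frac{r|c-c_M|}{\sqrt{r+M}}\le C\min(1,r^{-1/2}),\qquad
\int_h^Xp^2dx=O(\ln L),\qquad |h|=O(\sqrt L),
\]
which follow from (\ref{ext}), (\ref{N}) and (\ref{front}). With (\ref{disp})
they give $O(L^{-3/4}\sqrt{\ln L})$. For $\mathcal H$ we use
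$\int q_h^2dv=O(\sqrt L)$ and obtain $O(L^{-5/4})$.

Inside the window we write, from (\ref{Y}),
\begin{equation}\label{split}
r(c-c_M)=(M-r_h)+r_hc_h-Y .
\end{equation}
The term $Y$ is the gravitational field of the matter outside the horizon.
We have $Y\le\min(r,m_0)$. Since $1-N\le I\le r^{-1/4}B$, we also have
$Y\le\frac43r^{3/4}B$. Multiplying the two bounds gives
\begin{equation}
\int_h^XYr^{-1/2}\xx|p|\,dx\le
\sqrt B\,\Bigl(\int_h^XY^2r^{-5/4}\xx^2dx\Bigr)^{1/2}\le CB .
\end{equation}
By (\ref{disp}), (\ref{decay}) and (\ref{front}), the contribution of $Y$ to
$\mathcal E$ is at most
\begin{equation}\label{cubic}
CL^{-1/2}\,\ell(h(0))=o(1).
\end{equation}

\medskip\noindent{\it The horizon does not stay small.}
We next show that, for each $s>0$, $h(sL)$ is bounded below as $L\to\infty$.
Suppose that $h(sL)\to-\infty$ along a sequence. Take $M=0$, any $\alpha$
supported in $\nu>\nu_s$, and $S\subset(0,s)$. Then $\mathcal O=0$. The first
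two terms of (\ref{split}) have a sum of modulus at most $r_h$, and
\[
r_h\int_h^Xr^{-1/2}\xx|p|\,dx\le Cr_h^{3/8}\langle h\rangle\sqrt B
\le Cr_h^{1/4}\sqrt B .
\]
Likewise, the integrand of $\mathcal H$ is at most $CL^{-1/2}r_h^{1/4}|q_h|$.
The Schwarz inequality in $v$ gives
\begin{equation}
|\mathcal H|+|\mathcal E|\le
C\Bigl(\int_0^{sL}r_h^{1/2}\bigl(B+q_h^2\bigr)dv\Bigr)^{1/2}+o(1).
\end{equation}
By (\ref{decay}), the times with $-k-1\le h\le-k$ contribute at most
$Cke^{-k/2}$ to this integral. Only $k\ge-h(sL)-1$ occur, so the integral
tends to zero. Eqs.\ (\ref{bal}) and (\ref{In}) now give
$\langle\hat\psi,\alpha\rangle=0$ for all such $\alpha$. But $\hat\psi$ is a
non-zero entire function and cannot vanish on a half-line. This proves the claim.

\medskip\noindent{\it The captured energy.}
Fix $s_*>0$. The functions $h(sL)$ are monotone in $s$. By Helly's theorem,
any sequence $L\to\infty$ has a subsequence along which
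\begin{equation}
h(sL)\to H(s)\ \ \hbox{for all } s>0,\qquad
m_h(s_*L)\to m_1,\qquad m_f\to m_1+m_2 ,
\end{equation}
with $H$ finite and monotone. Put $m_3=E-m_1-m_2$. All three $m_i$ are
non-negative.

Let $\Sigma$ be the union of a compact interval in $(0,\frac14)$ and a compact
interval in $(\frac14,\infty)$, and let $0<\eta<1$. Since $H$ is monotone,
finitely many points divide the second interval into open pieces on each of
which $H(s(\nu))$ is within $\eta/2$ of a constant $\ln M_j$. We arrange that
no piece contains $\nu_{s_*}$. Take a packet $\alpha_0$ with $M=0$ supported
in the first interval, and a packet $\alpha_j$ with mass $M_j$ supported in
each piece. Choose $S_j$ inside the image of the piece under $s(\nu)$.

The windows are then disjoint, and each lies entirely before or entirely after
$v=s_*L$. For large $L$ we have $|h-\ln M_j|\le\eta$ on the $j$th window.
Below, $C_\Sigma$ denotes constants that may depend on $\Sigma$ and $H$, but
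not on $\eta$, the pieces or the packets. The $M_j$ lie in a compact subset of
$(0,\infty)$ fixed by $\Sigma$ and $H$. By (\ref{decay}), the integral of $B$
over all the windows together is at most $C_\Sigma$ for large $L$.

At each $x$, Plancherel's theorem in $v$ gives
$\|\sqrt r\,\partial_v\partial_x\Phi_j\|_{L^2(dv)}\le C_\Sigma\|\alpha_j\|$.
The terms $M_j-r_h$ in (\ref{split}) thus contribute to $\sum\mathcal E_j$ at most
\[
C_\Sigma\,\eta\sum_j\Bigl(\int_{v/L\in S_j}B\,dv\Bigr)^{1/2}\|\alpha_j\|
\le C_\Sigma\,\eta\|\alpha\| .
\]
The term $r_hc_h=2\,dr_h/dv$ has time integral at most $2m_0$. By (\ref{disp})
and $B\le C$ it contributes $O(L^{-1/2})$. Together with (\ref{cubic}), this gives
\begin{equation}\label{Err}
\Bigl|\sum_j\mathcal E_j\Bigr|\le C_\Sigma\,\eta\|\alpha\|+o(1).
\end{equation}

For the horizon terms let $g_j=\sqrt{2r}\,D_{M_j}\Phi_j$, $j\ge1$. At $r=M_j$,
Plancherel's theorem, eq.\ (\ref{RT}) and $d\omega/d\nu=(\nu-\nu')/\nu$ give
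\begin{equation}
\int g_j^2\,dv=8\pi\int\omega^2|\tau\alpha_j|^2\frac{\nu}{\nu-\nu'}\,d\nu
=\bigl\|\sqrt\T\,\alpha_j\bigr\|^2 .
\end{equation}
In the same way $\|\partial_xg_j\|_{L^2(dv)}\le C_\Sigma\|\alpha_j\|$ for
$|x-\ln M_j|\le1$. Integrate this over $|x-\ln M_j|\le\eta$. It follows that,
on its window, $g_j(v,h(v))$ has $L^2$ norm at most
$\|\sqrt\T\alpha_j\|+C_\Sigma\,\eta\|\alpha_j\|$.

The other factor in $\mathcal H_j$ is $\sqrt{2r_h}\,q_h$. Its square is at most
$dm_h/dv$, because $N\le1$. We apply the Schwarz inequality separately to the
windows before and after $s_*L$. Summing (\ref{bal}) over the packets and
using (\ref{In}), (\ref{Out}) and (\ref{Err}), we obtain in the limit
\begin{equation}\label{ineq}
\langle\hat\psi,\alpha\rangle\le\sum_{i=1}^3\sqrt{m_i}\,\|\theta_i\alpha\|
+C_\Sigma\,\eta\|\alpha\| ,
\end{equation}
where
\[
\theta_1^2=\T\,{\bf 1}_{\nu>\nu_{s_*}},\qquad
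\theta_2^2=\T\,{\bf 1}_{\nu\le\nu_{s_*}},\qquad \theta_3^2=1-\T .
\]

The admissible $\alpha$ are dense among the square-integrable functions
supported in $\Sigma$. Let $\alpha\to\hat\psi\,{\bf 1}_\Sigma$, then let
$\eta\to0$, and finally let $\Sigma$ exhaust the half-line. With
$E_i=\|\theta_i\hat\psi\|^2$, eq.\ (\ref{ineq}) becomes
$E\le\sum\sqrt{m_iE_i}$. Since $\sum m_i=\sum E_i=E$, this says that
\begin{equation}
\sum_{i=1}^3\bigl(\sqrt{m_i}-\sqrt{E_i}\bigr)^2\le0 .
\end{equation}
Hence $m_i=E_i$. These values do not depend on the subsequence, and
(\ref{main}) is proved.

\bigskip\bigskip
\noindent
{\bf 5 CONCLUSIONS AND FINAL REMARKS}

The qualitative picture of CGHS collapse survives the non-minimal coupling.
There is no threshold for forming a black hole, the singularity is spacelike
and hidden, and the exterior loses its scalar field. This holds for every pulse
in our class, with no genericity assumption. In contrast with the solutions
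proposed in [4], the black hole is joined to an exact linear dilaton vacuum
ahead of the pulse, which is the region used in [1] to define the incoming
quantum state.

The mass behaves differently. In the minimal model $m_f=m_0$. Here, because
$\hat\psi$ is entire, the limit of $m_f/m_0$ lies strictly between $0$ and $1$.
It is also strictly smaller than the fraction of the energy that moves inwards,
which is what linear propagation on the vacuum would predict. However weak the
pulse, its front makes a black hole that reflects a finite part of what
follows. The second formula in (\ref{main}) shows the order of events: high
frequencies arrive first, and the frequency $\nu$ is absorbed at $v=s(\nu)L$.
The answer has a closed form because $\T$ does not depend on the mass
accumulated so far.

Consider the profiles $\psi(v/d)$ of width $d$. As $d\to0$ the energy $E$ grows
like $1/d$, while $|\hat\psi|=O(d)$ and $1-\T$ decays exponentially. The
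escaping fraction is therefore $O(d^3)$, and the CGHS value is recovered for a
thin shock. As $d\to\infty$ the spectrum concentrates below $\nu=\frac14$ and
the captured fraction tends to zero. By continuity, every fraction in $(0,1)$
occurs.

Our treatment is classical and concerns a single pulse. We have not estimated
the rate of convergence in (\ref{main}), and at finite amplitude we have shown
only that $0<m_f\le m_0$. The collision of two pulses, and the Hawking
radiation on these backgrounds, remain to be studied.

\bigskip\bigskip
\noindent
{\bf REFERENCES}

\noindent [1] C.G. Callan, S.B. Giddings, J.A. Harvey and A. Strominger,
Phys. Rev. D 45 (1992) R1005.

\noindent [2] E. Witten, Phys. Rev. D 44 (1991) 314; G. Mandal, A.M. Sengupta
and S.R. Wadia, Mod. Phys. Lett. A 6 (1991) 1685.

\noindent [3] S.A. Hayward, Cosmic censorship in 2-dimensional dilaton gravity,
gr-qc/9212001.

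\noindent [4] M. Alves, Dilaton gravity with a non-minimally coupled scalar
field, CERN-TH/95-259, gr-qc/9510021.

\noindent [5] R. Emparan, D. Grumiller and K. Tanabe, Large D gravity and low D
strings, arXiv:1303.1995.

\noindent [6] A.T. Filippov, hep-th/9605008; M. Cavagli\`a, hep-th/9802013.

\noindent [7] D. Grumiller, W. Kummer and D.V. Vassilevich,
Phys. Rep. 369 (2002) 327.

\noindent [8] R. Dijkgraaf, H. Verlinde and E. Verlinde,
Nucl. Phys. B371 (1992) 269.

\noindent [9] J.G. Russo, Classical solutions in two-dimensional string theory
and gravitational collapse, hep-th/9212120.

\noindent [10] S. Bhattacharyya and S. Minwalla, Weak field black hole formation
in asymptotically AdS spacetimes, arXiv:0904.0464.

\noindent [11] D. Christodoulou, Commun. Math. Phys. 109 (1987) 613;
Class. Quantum Grav. 16 (1999) A23;
M. Dafermos, Class. Quantum Grav. 22 (2005) 2221.

\noindent [12] C.S. Morawetz, Proc. Roy. Soc. A 306 (1968) 291;
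M. Dafermos and I. Rodnianski, Invent. Math. 162 (2005) 381;
Comm. Pure Appl. Math. 62 (2009) 859.

\noindent [13] A.D. Rendall, Proc. Roy. Soc. A 427 (1990) 221.

\noindent [14] E.M. Stein, Harmonic Analysis (Princeton University Press,
Princeton, 1993), ch. VIII.

\end{document}
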